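\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}

\title{Isometric lifts for group algebras acting on $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gardella and Thiel proved that a surjection of discrete groups whose kernel is
amenable and of finite index induces a quotient map between the algebras of
$p$-pseudofunctions. We give a short proof from a single elementary inequality,
applied once to the surjection and once to a set-theoretic section of it.
The proof produces an explicit linear isometric right inverse that does not
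depend on $p$.

As an application, we recover in a few lines their theorem that the
$p$-pseudofunctions on $\Z$ determine $p$ up to H\"older conjugation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a discrete group $G$ and an exponent $p\in[1,\infty)$, representations on
$L^p$-spaces give two natural completions of $\C[G]$. The regular
representation yields Herz's algebra $F^p_\lambda(G)$ of $p$-pseudofunctions
\cite{Her73}, and all representations together yield the universal algebra
$F^p(G)$ of \cite{Phi13,GT15}. For $p=2$ these are the group $C^*$-algebras,
and a $*$-homomorphism with dense range between them is automatically a
quotient map. For other exponents, lifts of the correct norm have to be
constructed.

In this paper, we give simpler proofs of the main theorem of Gardella and
Thiel in \cite{GT14} and of its application, which are Theorems~2.5 and~3.4
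there:
\begin{enumerate}
\item If $N$ is an amenable normal subgroup of finite index in $G$, then
$G\to G/N$ induces a quotient homomorphism
$F^p_\lambda(G)\to F^p_\lambda(G/N)$, and likewise for the universal algebras
(Theorem~\ref{thm:main}).
\item The Banach algebras $F^p(\Z)$ and $F^q(\Z)$ are isometrically isomorphic
precisely when $p=q$ or $\frac1p+\frac1q=1$ (Theorem~\ref{thm:Z}).
\end{enumerate}

The proof of (1) in \cite{GT14}, which is the only earlier one we know,
decomposes $\ell^p(G)$ as a tensor product, averages over F{\o}lner sets of
$N$, and controls the error by a $2$-cocycle computation and Riesz--Thorin
interpolation. Its lifts have the correct norm in the limit. We replace this
construction by a formula: for any section $\sigma\colon G/N\to G$ and any
$f\in\C[G/N]$, the element
\[
\frac{1}{|G/N|}\sum_{x,y\in G/N}f(xy^{-1})\,u_{\sigma(x)\sigma(y)^{-1}}
\]
is a lift of $f$ whose norm is at most that of $f$. The estimate uses only
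convexity, and involves neither a limit nor amenability.

The estimate itself is the one behind the transference principle of
Calder\'on \cite{Cal68} and Coifman--Weiss \cite{CW77}; see also \cite{Her71}.
It also underlies the factorization through matrix algebras that proves
nuclearity \cite[Theorem~2.6.8]{BO08} and $p$-nuclearity
\cite[Proposition~5.1]{ALR10} for amenable groups. Our observation is that it
does not require the map between the groups to be a homomorphism, so that it
can be applied to a section. For abelian groups, lifting amounts to extending
a Fourier multiplier from a subgroup of the dual group, and our formula is in
the spirit of the classical extensions in \cite{Jod70,FG70}. Convolution
operators on quotient groups are also the subject of \cite{Der82}, which we
have not been able to consult.

In Section~3, we deduce (2). The proof in \cite{GT14}, which appears again in
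\cite[Section~3]{GT19}, combines (1) with the Gelfand spectrum of $F^p(\Z)$,
an antipodal point theorem for homeomorphisms of the circle, and a second use
of interpolation. More general rigidity theorems are proved in \cite{GT19} and
\cite{GT22}, using the structure of invertible isometries of $L^p$-spaces.
We need only (1), the definition of the universal norm, and H\"older's
inequality in $\C^2$.

\medskip

Throughout, groups are discrete and $p,q\in[1,\infty)$. A \emph{quotient map}
between Banach spaces is a linear map taking the open unit ball onto the open
unit ball. We use two textbook facts about amenability. It passes to
extensions and quotients; and an amenable group $G$ has a \emph{F{\o}lner
net}, that is, a net of nonempty finite sets $X\subseteq G$ along which
$|X\cap sX|/|X|\to1$ for every $s\in G$. No result from the works cited above
is assumed.

\section{Functoriality and lifting}

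In this section, we prove the basic inequality and derive the main theorem
from it. We first fix the definitions.

\begin{df}\label{df:algebras}
Let $G$ be a group, and write elements of $\C[G]$ as $f=\sum_s f(s)u_s$.
An \emph{$L^p$-representation} of $\C[G]$ is an algebra homomorphism
$\rho\colon\C[G]\to\B(L^p(\mu))$, for some measure $\mu$, with
$\|\rho(u_s)\|\leq1$ for all $s\in G$. Equivalently, $\rho$ extends to a
contractive representation of $\ell^1(G)$. An example is the left regular
representation $\lambda_p$ on $\ell^p(G)$, in which $f$ acts by the matrix
$\big(f(xy^{-1})\big)_{x,y\in G}$. The algebras $F^p_\lambda(G)$ and $F^p(G)$
are the completions of $\C[G]$ for the norms
\[
\|f\|_{F^p_\lambda(G)}=\|\lambda_p(f)\|
\qquad\text{and}\qquad
\|f\|_{F^p(G)}=\sup_\rho\|\rho(f)\|,
\]
where $\rho$ runs over the $L^p$-representations.
\end{df}

Thus $\|f\|_{F^p_\lambda(G)}\leq\|f\|_{F^p(G)}\leq\|f\|_1$. For countable
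groups one may admit only separable spaces and $\sigma$-finite measures, as in
\cite{GT14}, and nothing below changes.

\begin{prop}\label{prop:key}
Let $G$ and $H$ be groups, let $X\subseteq G$ be finite and nonempty, and let
$\theta\colon X\to H$ be any function. Define a linear map
$T_\theta\colon\C[G]\to\C[H]$ by
\[
T_\theta(f)=\frac1{|X|}\sum_{x,y\in X}f(xy^{-1})\,u_{\theta(x)\theta(y)^{-1}}.
\]
Then $\|T_\theta(f)\|_{F^p(H)}\leq\|f\|_{F^p_\lambda(G)}$ for all $f\in\C[G]$.
\end{prop}

\begin{proof}
Let $\rho$ be an $L^p$-representation of $\C[H]$ on $L^p(\mu)$, and let
$\xi\in L^p(\mu)$. For $x,y\in X$, put
\[
\xi_y=\rho(u_{\theta(y)^{-1}})\xi
\qquad\text{and}\qquad
\eta_x=\sum_{y\in X}f(xy^{-1})\xi_y.
\]
The matrix $\big(f(xy^{-1})\big)_{x,y\in X}$ is a corner of $\lambda_p(f)$, so
its norm on $\ell^p(X)$ is at most $C=\|f\|_{F^p_\lambda(G)}$. Hence
$\sum_x|\eta_x|^p\leq C^p\sum_y|\xi_y|^p$ pointwise. Now
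$\rho(T_\theta(f))\xi$ is the average of the vectors
$\rho(u_{\theta(x)})\eta_x$. Using convexity of $\|\cdot\|^p$, and then
integrating the pointwise inequality, we obtain
\[
\|\rho(T_\theta(f))\xi\|^p
\leq\frac1{|X|}\sum_{x\in X}\|\eta_x\|^p
\leq\frac{C^p}{|X|}\sum_{y\in X}\|\xi_y\|^p
\leq C^p\|\xi\|^p.\qedhere
\]
\end{proof}

For homomorphisms, this gives the classical transference principle; compare
\cite{CW77}, \cite{Del08} and \cite[Theorem~3.7]{GT15}. We use the same letter
for a group homomorphism and for its linear extension to the group algebras.

\begin{cor}\label{cor:transference}
Let $G$ be an amenable group, and let $\pi\colon G\to H$ be a homomorphism.
Then $\|\pi(f)\|_{F^p(H)}\leq\|f\|_{F^p_\lambda(G)}$ for all $f\in\C[G]$.
In particular, $F^p(G)=F^p_\lambda(G)$ isometrically.
\end{cor}

\begin{proof}
An element $s\in G$ equals $xy^{-1}$ for exactly $|X\cap sX|$ pairs
$(x,y)\in X\times X$. Therefore
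\begin{equation}\label{eq:count}
T_{\pi|_X}(f)=\sum_{s\in G}\frac{|X\cap sX|}{|X|}\,f(s)\,u_{\pi(s)}.
\end{equation}
This finite sum converges to $\pi(f)$ along a F{\o}lner net, so the inequality
follows from Proposition~\ref{prop:key}. For the last assertion, take
$\pi=\mathrm{id}_G$.
\end{proof}

For sections, it gives the main theorem.

\begin{thm}\label{thm:main}
Let $G$ be a group, let $p\in[1,\infty)$, and let $N$ be an amenable normal
subgroup of finite index. Then the canonical map $\pi\colon G\to G/N$ induces
a quotient homomorphism
\[
F^p(G)=F^p_\lambda(G)\longrightarrow F^p_\lambda(G/N)=F^p(G/N).
\]
Moreover, for every section $\sigma\colon G/N\to G$, the map $T_\sigma$ is a
linear isometric right inverse of this homomorphism.
\end{thm}

\begin{proof}
Put $Q=G/N$. Since $N$ and $Q$ are amenable, so is $G$.
Corollary~\ref{cor:transference} gives the two equalities and shows that $\pi$
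extends to a contractive homomorphism. Let $f\in F^p_\lambda(Q)=\C[Q]$. Then
\[
\pi(T_\sigma(f))=\frac1{|Q|}\sum_{x,y\in Q}f(xy^{-1})\,u_{xy^{-1}}=f.
\]
Contractivity of $\pi$ and Proposition~\ref{prop:key}, applied to
$\sigma\colon Q\to G$ with $X=Q$, now give
$\|f\|\leq\|T_\sigma(f)\|\leq\|f\|$. So $T_\sigma$ is an isometric right
inverse of the contraction $\pi$, which is therefore a quotient map.
\end{proof}

\begin{eg}\label{eg:Fejer}
For $\Z\to\Z_n$ and the section $\sigma$ with range $\{0,\dots,n-1\}$, the
lift is the periodic extension of $f$ multiplied by the Fej\'er weights:
\[
T_\sigma(f)=\sum_{|k|<n}\Big(1-\frac{|k|}{n}\Big)f(k+n\Z)\,u_k.
\]
\end{eg}

Gardella and Thiel expect that the finiteness of $G/N$ can be dropped. Our
argument allows it to be replaced by amenability, as we now explain. This is
not used later, and we do not treat nonamenable quotients.

\begin{rem}
Let $G$ be amenable, and let $\pi\colon G\to Q$ be any surjective
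homomorphism, with a section $\sigma$. Then the contraction
$\pi\colon F^p_\lambda(G)\to F^p_\lambda(Q)$ is a quotient map.

Indeed, for $f\in\C[Q]$ and a nonempty finite set $X\subseteq Q$, the element
$T_{\sigma|_X}(f)$ has norm at most $\|f\|$. Its image under $\pi$ is
$T_{\mathrm{id}|_X}(f)$, which tends to $f$ along a F{\o}lner net of $Q$ by
\eqref{eq:count}. So the image of the closed unit ball is dense in the closed
unit ball. Given $b\in F^p_\lambda(Q)$ and $0<\varepsilon<1$, we can thus
choose $a_0,a_1,\ldots\in F^p_\lambda(G)$ recursively with
\[
\|a_k\|\leq\varepsilon^k\|b\|
\qquad\text{and}\qquad
\|b-\pi(a_0+\dots+a_k)\|\leq\varepsilon^{k+1}\|b\|.
\]
Then $\sum_k a_k$ is a lift of $b$ of norm at most $\|b\|/(1-\varepsilon)$.
\end{rem}

\section{An application: How does \texorpdfstring{$F^p(\Z)$}{Fp(Z)} determine
\texorpdfstring{$p$}{p}?}

In this section, we prove statement (2) of the introduction. Universality
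turns an abstract isometric isomorphism $F^p(\Z)\cong F^q(\Z)$ into an
equality of norms on $\C[\Z]$; it is used in a similar way in
\cite[Proposition~4.1]{GT19}. Because our lift does not depend on the
exponent, this equality passes to $\C[\Z_2]$, where one element suffices to
test it.

Up to a scalar of modulus one, the element and its norm are those found in the
proof of \cite[Proposition~3.3]{GT14}. We compute the norm without
interpolation.

\begin{prop}\label{prop:Z2}
The element $b=\frac1{\sqrt2}(u_0-iu_1)$ of $F^p_\lambda(\Z_2)$ has norm
$2^{|1/p-1/2|}$.
\end{prop}

\begin{proof}
The matrix of $\lambda_p(b)$ is the unitary
$U=\frac1{\sqrt2}\left(\begin{smallmatrix}1&-i\\-i&1\end{smallmatrix}\right)$.
For nonzero $\xi\in\C^2$, the ratio $r(\xi)=\|\xi\|_p/\|\xi\|_2$ lies between
$1$ and $2^{1/p-1/2}$. Hence
\[
\frac{\|U\xi\|_p}{\|\xi\|_p}=\frac{r(U\xi)}{r(\xi)}\leq2^{|1/p-1/2|}.
\]
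Equality holds for $\xi=(1,0)$ if $p\leq2$, and for $\xi=(1,i)$ if $p\geq2$.
\end{proof}

\begin{thm}\label{thm:Z}
For $p,q\in[1,\infty)$, the Banach algebras $F^p(\Z)=F^p_\lambda(\Z)$ and
$F^q(\Z)=F^q_\lambda(\Z)$ are isometrically isomorphic precisely when $p=q$ or
$\frac1p+\frac1q=1$.
\end{thm}

\begin{proof}
Let $\varphi\colon F^p(\Z)\to F^q_\lambda(\Z)\subseteq\B(\ell^q(\Z))$ be an
isometric isomorphism. Its restriction to $\C[\Z]$ is an $L^q$-representation,
so
\[
\|f\|_{F^p(\Z)}=\|\varphi(f)\|\leq\|f\|_{F^q(\Z)}
\]
for all $f\in\C[\Z]$. By symmetry, the two norms agree on $\C[\Z]$. Evaluate
them at
\[
T_\sigma(b)=\tfrac1{\sqrt2}\big(u_0-\tfrac i2(u_1+u_{-1})\big),
\]
where $\sigma\colon\Z_2\to\Z$ is as in Example~\ref{eg:Fejer}.
Theorem~\ref{thm:main} and Proposition~\ref{prop:Z2} give
$2^{|1/p-1/2|}=2^{|1/q-1/2|}$, that is, $p=q$ or $\frac1p+\frac1q=1$.

Conversely, suppose that $\frac1p+\frac1q=1$, and let $f\in\C[\Z]$. The
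transpose of $\lambda_p(f)$ is $R\lambda_q(f)R$, where $R$ is the isometric
involution of $\ell^q(\Z)$ given by $(R\xi)(k)=\xi(-k)$. Thus
$\|\lambda_p(f)\|=\|\lambda_q(f)\|$, and the identity of $\C[\Z]$ extends to
an isometric isomorphism.
\end{proof}

Since the spectrum plays no role, the same proof applies to $\Z^d$, with a
section of any surjection $\Z^d\to\Z_2$ in place of $\sigma$.

\begin{thebibliography}{99}

\bibitem{ALR10}
G.~An, J.-J.~Lee and Z.-J.~Ruan,
\emph{On $p$-approximation properties for $p$-operator spaces},
J. Funct. Anal. \textbf{259} (2010), 933--974.

\bibitem{BO08}
N.~P.~Brown and N.~Ozawa,
\emph{$C^*$-algebras and finite-dimensional approximations},
Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{Cal68}
A.~P.~Calder\'on,
\emph{Ergodic theory and translation-invariant operators},
Proc. Nat. Acad. Sci. U.S.A. \textbf{59} (1968), 349--353.

\bibitem{CW77}
R.~R.~Coifman and G.~Weiss,
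\emph{Transference methods in analysis},
CBMS Regional Conf. Ser. in Math. 31, Amer. Math. Soc., 1977.

\bibitem{Del08}
C.~Delmonico,
\emph{Convolution operators and homomorphisms of locally compact groups},
J. Aust. Math. Soc. \textbf{84} (2008), 329--344.

\bibitem{Der82}
A.~Derighetti,
\emph{\`A propos des convoluteurs d'un groupe quotient},
Conference on harmonic analysis (Lyon, 1982), Exp. No.~9.

\bibitem{FG70}
A.~Fig\`a-Talamanca and G.~I.~Gaudry,
\emph{Extensions of multipliers},
Boll. Un. Mat. Ital. (4) \textbf{3} (1970), 1003--1014.

\bibitem{GT14}
E.~Gardella and H.~Thiel,
\emph{Functoriality of group algebras acting on $L^p$-spaces},
arXiv:1408.6137, 2014.

\bibitem{GT15}
E.~Gardella and H.~Thiel,
\emph{Group algebras acting on $L^p$-spaces},
J. Fourier Anal. Appl. \textbf{21} (2015), 1310--1343; arXiv:1408.6136.

\bibitem{GT19}
E.~Gardella and H.~Thiel,
\emph{Representations of $p$-convolution algebras on $L^q$-spaces},
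Trans. Amer. Math. Soc. \textbf{371} (2019), 2207--2236; arXiv:1609.08612.

\bibitem{GT22}
E.~Gardella and H.~Thiel,
\emph{Isomorphisms of algebras of convolution operators},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{55} (2022), 1433--1471;
arXiv:1809.01585.

\bibitem{Her71}
C.~Herz,
\emph{The theory of $p$-spaces with an application to convolution operators},
Trans. Amer. Math. Soc. \textbf{154} (1971), 69--82.

\bibitem{Her73}
C.~Herz,
\emph{Harmonic synthesis for subgroups},
Ann. Inst. Fourier (Grenoble) \textbf{23} (1973), no.~3, 91--123.

\bibitem{Jod70}
M.~Jodeit, Jr.,
\emph{Restrictions and extensions of Fourier multipliers},
Studia Math. \textbf{34} (1970), 215--226.

\bibitem{Phi13}
N.~C.~Phillips,
\emph{Crossed products of $L^p$ operator algebras and the K-theory of Cuntz
algebras on $L^p$ spaces},
arXiv:1309.6406, 2013.

\end{thebibliography}

\end{document}
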